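\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cond}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uV}{\underline{V}}
\newcommand{\uW}{\underline{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lin}{\operatorname{lin}}

\title{Bootstrapping Two-phase Sampling under General Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

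\begin{document}
\maketitle

\begin{abstract}
We prove a bootstrap Donsker theorem for inverse probability weighted empirical processes under two-phase sampling with a general second-phase design.
Saegusa's theorem requires a fixed number of strata and sampling fractions with positive limits.
Here the design may depend on the whole phase I sample, subject only to a Bernstein-type bound and an upper bound on joint inclusion probabilities.
All negatively associated designs qualify, as do sub-Gaussian balanced designs and rerandomized sampling.
A stratum may contribute a single unit, the sampling fraction may tend to zero, and the limit may be non-Gaussian or fail to exist.
For every Donsker class with bounded means, we identify the conditional law of a bootstrap with nonnegative weights, with or without calibration.
It estimates the sampling law consistently if and only if the law of the phase II error is asymptotically nonrandom.
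An example shows that no other procedure can dispense with this requirement in general.
The main tool compares dependent with independent sampling in an arbitrary seminorm, with a constant free of the sampling fraction.
\end{abstract}

\section{Introduction}\label{sec:1}

Two-phase sampling goes back to Neyman \cite{Neyman}.
Inexpensive variables are recorded for a large sample, and they guide the choice of a subsample on which expensive variables are measured.
Estimators then weight each selected unit by the inverse of its selection probability.
Their error has two sources, one from each phase, and the second is a sum of dependent terms.

The asymptotic theory is well developed for sampling without replacement from a fixed number of strata.
Breslow and Wellner \cite{BW} proved a Donsker theorem for the inverse probability weighted (IPW) empirical process, and Saegusa and Wellner \cite{SW} extended it to calibrated weights.
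Saegusa \cite{S} proved the bootstrap counterpart, using products of i.i.d.\ multipliers and the finite population weights of \cite{Gross,BF}.
These results treat the strata one at a time.
They need each stratum to be large and each sampling fraction to have a positive limit.

Less is known for other designs.
Functional limit theorems are given in \cite{BCC} for Poisson and nearly conditional Poisson designs under a uniform entropy condition, and in \cite{BLR} for distribution functions under conditions on inclusion probabilities up to order four.
Han and Wellner \cite{HW} stated a Donsker theorem for general designs and arbitrary Donsker classes.
Popov \cite{Popov} recently showed that it fails as stated, and repaired it by assuming that the design is conditionally sub-Gaussian.
The repaired theorem requires inclusion probabilities bounded away from zero, assumes convergence of the marginals to a Gaussian limit, and does not treat the bootstrap.
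Pseudo-population bootstraps have been justified for distribution functions under high entropy designs \cite{CMMA} and for means under several classical designs \cite{WPK}.
Bootstraps for particular estimators are also available in stratified and matched-pair experiments \cite{SYZ,JLPZ}.
We know of no bootstrap theorem that covers both general designs and arbitrary Donsker classes.

In this paper we prove such a theorem.
It applies to every selection design in the sub-Gaussian class of \cite{Popov}, and also to designs whose sampling fraction vanishes at any rate that lets the subsample grow.
We make three contributions.

First, we give one bootstrap procedure for all these designs and determine exactly when it is consistent (Theorems \ref{thm:main} and \ref{thm:cal}).
The procedure imputes the expensive variables from similar sampled units and runs the design again.
It uses no joint inclusion probabilities, and its proof uses no central limit theorem for the design.
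The necessary and sufficient condition for consistency, which we call stability, is that the design law of the phase II error be asymptotically nonrandom.
When the sampling fraction tends to zero, the bootstrap is valid conditionally on the phase I units even without stability.

Second, we prove a maximal inequality for the IPW process and its bootstrap version that remains of the right order as the sampling fraction vanishes (Lemmas \ref{lem:comp} and \ref{lem:max}).
Popov's inequality splits the index set by the Bednorz--Lata{\l}a theorem \cite{BL} and bounds one part pointwise, at a cost that grows as the inclusion probabilities decrease.
We follow the same two-part plan, but use the decomposition theorem for selector processes \cite{Tal,BM}.
The part without cancellation is then controlled by the theorem of Park and Pham \cite{PP}.

Third, we verify stability for a range of designs and show by examples that conditions of our kind are needed.
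The stable designs include those of \cite{S}, whose limits we recover, stratified designs with any number of strata, matched blocks with one sampled unit each, and a rerandomized design with a non-Gaussian limit.

Section \ref{sec:2} sets out the sampling model and Section \ref{sec:3} defines the bootstrap.
The main theorems are in Section \ref{sec:4}, and particular designs are discussed in Section \ref{sec:5}.
Proofs are deferred to the Appendix.

\section{Sampling Designs, IPW Processes, and Calibrations}\label{sec:2}

\subsection{Sampling}

Let $W=(X,V)$ have law $P_0$ on $\mathcal{X}\times\mathcal{V}$, and let $\uW=(W_1,\ldots,W_N)$ be i.i.d.\ copies of $W$.
The first phase reveals $\uV=(V_1,\ldots,V_N)$.
The second phase draws $\xi\in\{0,1\}^N$ and reveals $X_i$ when $\xi_i=1$.
The conditional law of $\xi$ given $\uW$, called the design, is a known measurable function of $\uV$.
We write $E_\xi$ for expectation over the design with $\uW$ held fixed.
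Unit $i$ carries the weight $1/\pi_i$, where $\pi_i\in(0,1]$ is a measurable function of $\uV$.
Usually $\pi_i=E_\xi\xi_i$, but we do not require this.

\begin{cond}[Design]\label{cond:design}
There are constants $K\ge1$ and $\rho=\rho_N\in(0,1]$, with $n\equiv N\rho_N\to\infty$, such that the following hold for $\uV$ in a set whose probability tends to one.

\noindent (1) $\pi_i\ge\rho$ for all $i$.

\noindent (2) $E_\xi\exp\{\sum_it_i(\xi_i-\pi_i)\}\le K\exp(K\sum_i\pi_it_i^2)$ for all $t\in[-1,1]^N$.

\noindent (3) $E_\xi\prod_{i\in I}\xi_i\le\prod_{i\in I}(K\pi_i)$ for all $I\subset\{1,\ldots,N\}$.
\end{cond}

One should take $\rho$ of the order of the smallest $\pi_i$, so that $n$ is an effective sample size.

\begin{lemma}\label{lem:designs}
Parts (2) and (3) of Condition \ref{cond:design} hold in each of the following cases.

\noindent (1) $\pi_i=E_\xi\xi_i$, and $\xi$ is negatively associated given $\uV$. Here $K=3$.

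\noindent (2) $\pi_i\ge\sigma$ and $E_\xi\exp\{\sum_it_i(\xi_i-\pi_i)\}\le\exp(|t|^2/\sigma)$ for all $t$ and a constant $\sigma>0$. Here $K=\sigma^{-2}$.

\noindent (3) A design satisfying them with constant $K_0$ is conditioned on an event of design probability at least $\gamma>0$, and the $\pi_i$ are kept. Here $K=K_0/\gamma$.
\end{lemma}

The first case contains stratified sampling without replacement for arbitrary data-dependent strata, as well as Poisson, conditional Poisson, Sampford and determinantal sampling \cite{BBL,BJ}.
The second is the assumption of \cite{Popov}, and contains the Gram--Schmidt walk \cite{HSSZ}.
The third contains rerandomized sampling \cite{Fuller}.

\subsection{IPW empirical process}

Let $\PP_N=N^{-1}\sum_i\delta_{W_i}$ and $\GG_N=\sqrt N(\PP_N-P_0)$.
The IPW empirical measure, the phase II error and the IPW empirical process are
\[
\PP_N^\pi=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}\delta_{W_i},\qquad
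\DD_N=\sqrt n(\PP_N^\pi-\PP_N),\qquad
\GG_N^\pi=\sqrt n(\PP_N^\pi-P_0)=\sqrt\rho\,\GG_N+\DD_N .
\]
For $f\in L_2(P_0)$ put
\[
\phi_N(f)=E_\xi\exp(\ii\,\DD_Nf),
\]
which is a function of $\uW$.
We call the design \emph{stable} on a set of functions if $\phi_N(f)-E\phi_N(f)\to0$ in probability for each $f$ in the set.
Stability does not require $E\phi_N(f)$ to converge.

\subsection{Calibrations}

Calibration \cite{DS} tilts the weights so that the subsample reproduces certain phase I averages.

\begin{cond}[Calibrations]\label{cond:cal}
The functions $z,u:\mathcal{V}\to\RR^d$ are bounded and measurable, and $P_0(zu^T)$ is invertible.
Their data-dependent versions satisfy $z_N=z+b_N$ for a random vector $b_N=o_P(1)$, and $\max_i|u_N(V_i)-u(V_i)|=o_P(1)$.
The function $G:\RR\to\RR$ is continuously differentiable with $G(0)=1$ and $\dot G(0)\ne0$.
\end{cond}

For a measure $\mu$ on the sample, let $\mu[\alpha]f=\mu\{G(\alpha^Tu_N)f\}$.
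Let $\hat\alpha$ solve $\PP_N^\pi[\alpha]z_N=\PP_Nz_N$, and define
\[
\GG_N^{\pi,c}=\sqrt n(\PP_N^\pi[\hat\alpha]-P_0),\qquad Qf=P_0(fu^T)\{P_0(zu^T)\}^{-1}z .
\]
In every calibration equation we take the root of smallest norm.
The proof shows that it exists with probability tending to one.
Ordinary calibration has $z=u=V$.
The centered calibration of \cite{SW} has $z=V-P_0V$ and $u=(1/p_j-1)z$ on a stratum with limiting sampling fraction $p_j$.

We record the earlier result for comparison.
Suppose there are $J$ fixed strata with probabilities $\nu_j>0$, sampled without replacement with fractions that are bounded below by $\sigma>0$ and converge to $p_j$.
Theorem 4.3 of \cite{S} states that the centered bootstrap process of that paper converges conditionally to
\begin{equation}\label{eq:old}
f\mapsto\GG f+\sum_{j=1}^J\sqrt{\nu_j(1-p_j)/p_j}\;\GG_j(f-Qf),
\end{equation}
with $Q=0$ in the absence of calibration.
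Here $\GG$ is a $P_0$-Brownian bridge, $\GG_j$ is a bridge for the law of the $j$th stratum, and all are independent.

\section{The Bootstrap}\label{sec:3}

\subsection{Bootstrap weights}

The procedure uses a partition of $\mathcal V$ into cells, which need not be related to the design.

\begin{cond}[Cells]\label{cond:cells}
$\cA_N$ is a nonrandom finite measurable partition of $\mathcal V$ with $|\cA_N|=o(n)$.
For every bounded measurable function $g$ of $V$, $P_0(g\mid\cA_N)\to g$ in $L_1(P_0)$.
\end{cond}

If $\mathcal V=\RR^k$, cut $[-l,l)^k$ into cubes of side $1/l$ and add the complement, where $l\to\infty$ and $l^{2k}=o(n)$.
This choice works for every $P_0$, because continuous functions of compact support are dense in $L_1$.

Write $i\in A$ when $V_i\in A$.
Let $N_A$ be the number of units in the cell $A$, and put $\hat N_A=\sum_{i\in A}\xi_i/\pi_i$ and $r_A=\hat N_A/N_A$.
Call $A$ \emph{usable} if $N_A>0$ and $1/2\le r_A\le2$.
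Given the data, make the following draws independently.

\begin{enumerate}
\item Draw the indicators $\chi_1,\ldots,\chi_N$ of a simple random sample of size $\lceil N/2\rceil$. Put $\bar\chi=\lceil N/2\rceil/N$ and $M_A=N_A^{-1}\sum_{i\in A}\chi_i/\bar\chi\in[0,2]$.
\item For each unit $i$ of a usable cell $A$, draw a donor $\kappa_i$, equal to $k\in A$ with probability $\xi_k/(\pi_k\hat N_A)$.
\item Draw $\hat\xi$ from the design, using the original $\uV$.
\end{enumerate}

A sampled unit $k$ in a usable cell $A$ receives the phase I and phase II weights
\[
B_k^{(1)}=M_A,\qquad B_k^{(2)}=r_A\pi_k\sum_{i\in A}\frac{\hat\xi_i}{\pi_i}1\{\kappa_i=k\}.
\]
In the other cells both weights equal one.
The bootstrap weight is $B_k=B_k^{(1)}B_k^{(2)}\ge0$.
It has conditional mean one when the $\pi_i$ are the inclusion probabilities.
Define
\[
\hat\PP_N^\pi=\frac1N\sum_{k=1}^NB_k\frac{\xi_k}{\pi_k}\delta_{W_k},\qquad
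\hat\GG_N^\pi=\sqrt n(\hat\PP_N^\pi-\PP_N^\pi),
\]
and define $\hat\PP_N^{\pi,(2)}$ and $\hat\GG_N^{\pi,(2)}$ in the same way from $B_k^{(2)}$.
Expectation over the three draws is written $E_B$.

The product form of the weights is taken from \cite{S}.
Hot-deck pseudo-populations appear in \cite{CMMA}, and repeating the randomization inside a bootstrap appears in \cite{SYZ}.

\begin{remark}[Why the weights are changed]
The weights of \cite{S} do not extend to small strata.
Sample two units from each block of four consecutive units, and let $f(W)=\pm1$ with equal probability.
Then $\sqrt N\,\PP_N^\pi f$ has variance $2$.
Both factors of the weights of \cite{S} have variance $1/3$ here.
Their product therefore has variance $7/9$, and the covariance within a block is $-1/3$.
If $f_1,f_2$ denote the sampled values in a block, the bootstrap variance is $(4/N)\sum_{\rm blocks}(14/9-2f_1f_2/3)$, which tends to $14/9$.
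\end{remark}

\subsection{Calibrations}

As in \cite{S}, only the phase II weights enter the bootstrap calibration equations, and there are two possible targets.
Let $\hat\alpha^{b}$ and $\hat\alpha^{bs}$ solve, respectively,
\[
\hat\PP_N^{\pi,(2)}[\alpha]z_N=\PP_Nz_N,\qquad \hat\PP_N^{\pi,(2)}[\alpha]z_N=\PP_N^\pi z_N .
\]
The vector $b_N$ may differ from one equation to another.
The corresponding processes are
\[
\hat\GG_N^{\pi,b}=\sqrt n(\hat\PP_N^\pi[\hat\alpha^b]-\PP_N^\pi[\hat\alpha]),\qquad
\hat\GG_N^{\pi,bs}=\sqrt n(\hat\PP_N^\pi[\hat\alpha^{bs}]-\PP_N^\pi).
\]
With the two choices of $(z,u)$ above, this gives all four calibration schemes of \cite{S}.

\section{Main Results}\label{sec:4}

\subsection{Bootstrap Donsker theorems}

Let $BL_1$ be the set of $1$-Lipschitz functions $h:\ell^\infty(\cF)\to[0,1]$.
Let $\GG$ be a tight $P_0$-Brownian bridge independent of everything else, and let $E_{\xi,\GG}$ integrate over $\xi$ and $\GG$ with $\uW$ fixed.
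Outer expectation is written $E^*$.

\begin{thm}\label{thm:main}
Suppose that Conditions \ref{cond:design} and \ref{cond:cells} hold, and let $\cF$ be $P_0$-Donsker with $\|P_0\|_\cF<\infty$.

\noindent (1) In outer probability,
\[
\sup_{h\in BL_1}\big|E_Bh(\hat\GG_N^\pi)-E_{\xi,\GG}h(\sqrt{\rho_N}\,\GG+\DD_N)\big|\to0 .
\]

\noindent (2) If $\rho_N\to0$, then $\sup_{h\in BL_1}|E_Bh(\hat\GG_N^\pi)-E_\xi h(\GG_N^\pi)|\to0$ in outer probability.

\noindent (3) The bootstrap is consistent, that is,
\[
\sup_{h\in BL_1}\big|E_Bh(\hat\GG_N^\pi)-E^*h(\GG_N^\pi)\big|\to0\quad\text{in outer probability},
\]
if and only if the design is stable on the linear span $\lin\cF$.

\noindent (4) Suppose that $\rho_N\to\rho_\infty\in[0,1]$, and that $\phi_N(f)$ converges in probability to a constant $\phi(f)$ for each $f\in\lin\cF$.
Then there is a tight process $\DD$, independent of $\GG$, whose marginals have the characteristic functions given by $\phi$, such that
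\[
\GG_N^\pi\rightsquigarrow\sqrt{\rho_\infty}\,\GG+\DD\quad\text{in }\ell^\infty(\cF).
\]
The process $\hat\GG_N^\pi$ converges to the same limit conditionally on the data, in outer probability.
\end{thm}

\begin{thm}\label{thm:cal}
Suppose in addition that Condition \ref{cond:cal} holds.
Then Theorem \ref{thm:main} remains true when $\GG_N^\pi$ is replaced by $\GG_N^{\pi,c}$, $\hat\GG_N^\pi$ by either $\hat\GG_N^{\pi,b}$ or $\hat\GG_N^{\pi,bs}$, $\DD_Nf$ by $\DD_N(f-Qf)$, and $\phi_N(f)$ by $\phi_N(f-Qf)$.
In part (3), stability is required on $\{f-Qf:f\in\lin\cF\}$.
\end{thm}

\begin{remark}
The assumptions on $\cF$ are those of \cite{S}, and no entropy or measurability condition is added.
The Donsker property is necessary in part (4), as the census $\xi_i=\pi_i=1$ shows.
The price of general designs is the choice of cells.
The results are of first order and hold for each fixed $P_0$; we do not study rates or the best choice of $\cA_N$.
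\end{remark}

\subsection{Maximal inequalities}

The proof has two parts.
For the marginals, write $f=E(f\mid V)+\{f-E(f\mid V)\}$.
The second term contributes a Gaussian error under any of our designs, and the donors reproduce it.
The phase II error of the first term need not be Gaussian, but the draw $\hat\xi$ reproduces it directly.
For equicontinuity, we compare the design with independent sampling.

Below, products of vectors are coordinatewise, the $\epsilon_i$ are independent random signs, and $C$ denotes constants depending only on $K$.

\begin{lemma}\label{lem:comp}
Let $\xi\in\{0,1\}^N$ satisfy parts (2) and (3) of Condition \ref{cond:design} for fixed numbers $\pi_i$, and let $0<p\le\min_i\pi_i/2$.
Let $\beta_i\sim\mathrm{Bernoulli}(p)$ and $\eta_i\sim\mathrm{Bernoulli}(p/\pi_i)$, with $\xi$ and all the $\epsilon_i,\beta_i,\eta_i$ independent.
Then for every seminorm on $\RR^N$,
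\[
p\,E\big\|(\xi_i/\pi_i-1)_{i\le N}\big\|\le E\|\xi\eta-p\one\|\le C\,E\|\epsilon\beta\| .
\]
\end{lemma}

Let $Y_k=\epsilon_k(1+\Pi_k)$, where the $\Pi_k$ are independent $\mathrm{Poisson}(1)$ variables, independent of everything else.

\begin{lemma}\label{lem:max}
Suppose that parts (1)--(3) of Condition \ref{cond:design} hold for every $\uV$, and let $\tilde n\sim\mathrm{Binomial}(N,\rho/4)$.
For any finite partition $\cA_N$ and any class $\cH$ of measurable functions with an integrable envelope,
\[
E^*\|\DD_N\|_\cH+E^*\|\hat\GG_N^\pi\|_\cH+E^*\|\hat\GG_N^{\pi,(2)}\|_\cH
\le\frac{C}{\sqrt n}\sum_{l=1}^NP(\tilde n=l)\,E^*\Big\|\sum_{k=1}^lY_k\delta_{W_k}\Big\|_\cH .
\]
\end{lemma}

The right side involves only an i.i.d.\ multiplier process with sample size of order $n$.

\section{Applications to Particular Designs}\label{sec:5}

\subsection{Stable designs}

A design is \emph{strongly Rayleigh} if $E_\xi\prod_iy_i^{\xi_i}\ne0$ whenever all the complex numbers $y_i$ have positive imaginary part.
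Such designs are negatively associated, and they include all the examples listed for case (1) of Lemma \ref{lem:designs} \cite{BBL,BJ}.
For them, stability is a statement about the design variance $\sigma_N^2(f)=E_\xi(\DD_Nf)^2$.

\begin{prop}\label{prop:SR}
Let the design be strongly Rayleigh with $\pi_i=E_\xi\xi_i\ge\rho_N$ and $N\rho_N\to\infty$.
Then $\phi_N(f)=\exp\{-\sigma_N^2(f)/2\}+o_P(1)$ for all $f\in L_2(P_0)$.
\end{prop}

\begin{cor}\label{cor:ex}
Let $N\rho_N\to\infty$.
Each of the following designs satisfies Condition \ref{cond:design} and is stable on $L_2(P_0)$, so the bootstrap is consistent for it, with or without calibration.

\noindent (1) The stratified design described before \eqref{eq:old}, with $\rho_N=\sigma$.
The limit in part (4) of Theorems \ref{thm:main} and \ref{thm:cal} is $\sqrt\sigma$ times \eqref{eq:old}.

\noindent (2) Sampling $n_j=\lceil p_{N,j}N_j\rceil$ of the $N_j$ units in stratum $j$ without replacement.
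The strata form any nonrandom countable partition of $\mathcal V$, which may change with $N$.
The constants satisfy $\rho_N\le p_{N,j}\le1$ and $N\rho_N^2\to\infty$.

\noindent (3) Poisson sampling with $\pi_i=\pi_N(V_i)$, for nonrandom functions $\pi_N\ge\rho_N$.

\noindent (4) Sampling one unit at random from each of $n$ blocks of size $1/\rho_N$.
Here $\mathcal V=\RR^k$, and the blocks are formed from $\uV$ by any rule such that $n^{-1}\sum_{\rm blocks}\min(1,\mathrm{diameter})\to0$ in probability.
In this case $\phi_N(f)=\exp\{-(1-\rho_N)E\Var(f\mid V)/2\}+o_P(1)$.

\noindent (5) Bernoulli sampling with a fixed $\pi_i=\rho\in(0,1)$, repeated until $|\DD_Ng|\le a$.
Here $a>0$, and $g$ is a square-integrable vector function of $V$ with $P_0gg^T$ nonsingular.
In this case $\phi_N(f)\to E(e^{\ii Z_f}\mid|Z_g|\le a)$ in probability, where $Z$ is centered Gaussian with $EZ_fZ_{f'}=(1-\rho)P_0ff'$.
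\end{cor}

In (4), two units of the same block are never sampled together, so the usual unbiased variance estimators are unavailable.
In (5), the limit is not Gaussian in general.
Limit laws of these two types are known for finite-dimensional estimators \cite{Cyt,YD}.
If $N\rho_N^2\to\infty$ fails in (2) because $\rho_N\to0$, part (2) of Theorem \ref{thm:main} still applies.

\subsection{The role of the conditions}

The first example below shows that stability is not an artifact of our procedure.
The second shows that additive approximations to inclusion probabilities, even of all orders, cannot replace the exponential bound in Condition \ref{cond:design}.
It is a randomized version of an example in \cite{Popov}.

\begin{prop}\label{prop:sharp}
(1) Let $X=V\sim N(\theta,1)$ and $f(W)=V$.
Take a census if $\lfloor\sqrt N\,\PP_NV\rfloor$ is even, and otherwise a Bernoulli sample with $\pi_i=1/2$.
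Condition \ref{cond:design} holds, but no statistic estimates
\[
\varphi_N(\theta)=E_\theta\exp\{\ii\sqrt N(\PP_N^\pi f-\theta)\}
\]
with error tending to zero in probability for every $\theta\in[0,2]$.

\noindent (2) There are a law $P_0$, a uniformly bounded $P_0$-Donsker class $\cF$ and designs with $E_\xi\xi_i=\pi_i=\rho=1/2$ such that $\|\GG_N^\pi\|_\cF\to\infty$ in probability, although with probability tending to one
\[
\max_{I\subset\{1,\ldots,N\}}\Big|E_\xi\prod_{i\in I}\xi_i-2^{-|I|}\Big|\le\exp(-N^{1/3}/3).
\]
\end{prop}

\section{Appendix}\label{sec:6}

\subsection{Additional Notation and Tools}

Outside the set in Condition \ref{cond:design} we replace the design by the census.
This affects no limit statement, so we assume that the condition holds for every $\uV$.
The symbols $o_P$ and $O_P$ refer to the joint law of all variables, in outer probability where needed.
We write $\|f\|_2$ for the $L_2(P_0)$ norm and $\cF_\delta=\{f-f':f,f'\in\cF,\ \|f-f'\|_2<\delta\}$.

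We use two elementary facts.
The contraction principle states that $E\|a\epsilon\|\le\max_i|a_i|\,E\|\epsilon\|$ for any seminorm and any $a\in\RR^N$.
Next, if $S$ is a sum of independent centered variables bounded by $b$, with total variance $s^2$, then Lindeberg's replacement argument gives
\begin{equation}\label{eq:lind}
|Ee^{\ii S}-e^{-s^2/2}|\le bs^2 .
\end{equation}

We also use three theorems on suprema.
In them $T\subset\RR^N$ is finite, $L$ is a universal constant, $\gamma_1,\gamma_2$ are Talagrand's chaining functionals, and $d_2,d_\infty$ are the Euclidean and supremum distances.

\medskip
\noindent\textbf{(T1)} (\cite[Theorem 11.12.1]{Tal}, building on \cite{BM}.)
Let $\beta_i$ be i.i.d.\ $\mathrm{Bernoulli}(p)$ with $0<p\le1/2$, and let $S=E\max_{t\in T}|\langle t,\beta-p\one\rangle|$.
Then $T\subset T_1+T_2$ for sets satisfying
\[
\sqrt p\,\gamma_2(T_1,d_2)\le LS,\qquad\gamma_1(T_1,d_\infty)\le LS,\qquad E\sup_{t\in T_2}\sum_i|t_i|\beta_i\le LS .
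\]
Passing to subsets, we may take $T_1$ and $T_2$ finite.

\medskip
\noindent\textbf{(T2)} (\cite[Theorem 3.5]{Dirksen}.)
Suppose that $P(|Z_s-Z_t|>\sqrt x\,d(s,t)+x\,d'(s,t))\le2e^{-x}$ for all $x\ge0$ and $s,t\in T$, where $d,d'$ are metrics.
Then $E\max_{s,t\in T}|Z_s-Z_t|\le L\{\gamma_2(T,d)+\gamma_1(T,d')\}$.

\medskip
\noindent\textbf{(T3)} (\cite[Theorem 1.2]{PP}.)
Let $\Phi(I)=\max_{t\in T}\sum_{i\in I}|t_i|$.
Let $\Delta_q$ contain each index independently with probability $q\in(0,1)$, and suppose that $E\Phi(\Delta_q)>0$.
Then there is a family $\mathcal S$ of index sets with $\sum_{I\in\mathcal S}q^{|I|}\le1/2$, such that every $I$ with $\Phi(I)\ge L\,E\Phi(\Delta_q)$ contains a member of $\mathcal S$.

\subsection{Proofs}

\subsubsection{Comparison with independent sampling}

\begin{proof}[Proof of Lemma \ref{lem:designs}]
Cases (2) and (3) are immediate.
In case (1), the expectation of a product of nonnegative functions of distinct $\xi_i$, all increasing or all decreasing, is at most the product of the expectations.
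This gives part (3) of the condition.
For part (2), separate the positive and negative $t_i$ by the Cauchy--Schwarz inequality.
The left side is then at most
\[
\prod_i\{E_\xi e^{2t_i(\xi_i-\pi_i)}\}^{1/2}\le\exp\Big\{\tfrac12\sum_i\pi_i(e^{2t_i}-1-2t_i)\Big\}\le\exp\Big(3\sum_i\pi_it_i^2\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Put $\zeta=\xi\eta$.
Since $E(\zeta_i\mid\xi)=p\xi_i/\pi_i$, the first inequality is Jensen's.
For the second, write the seminorm as $\sup_{t\in T}\langle t,\cdot\rangle$ with $T$ symmetric and $0\in T$.
By monotone convergence we may assume that $T$ is finite.
Take $S,T_1,T_2$ from (T1), and note that $S\le2E\|\epsilon\beta\|$ by symmetrization.
Let $\Phi$ be defined from $T_2$ as in (T3), and let $I_\zeta=\{i:\zeta_i=1\}$.
Because $0\in T$,
\begin{equation}\label{eq:split}
\|\zeta-p\one\|\le\max_{s,t\in T_1}\langle s-t,\zeta-p\one\rangle+2\Phi(I_\zeta)+2p\,\Phi(\{1,\ldots,N\}).
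\end{equation}
The last term is at most $2E\Phi(\Delta_p)\le2LS$ by Jensen's inequality.
It remains to bound the expectations of the other two terms by $CS$.

\emph{The first term.}
For $t\in[-1,1]^N$ put $v_i=(p/\pi_i)(e^{t_i}-1)$, so that $|v_i|\le2(p/\pi_i)|t_i|\le1$.
Then $E(e^{t_i\zeta_i}\mid\xi)=1+v_i\xi_i\le e^{v_i\xi_i}$.
Part (2) of the condition, applied to $v$, gives
\[
Ee^{\langle t,\zeta-p\one\rangle}\le K\exp\Big\{p\sum_i(e^{t_i}-1-t_i)+K\sum_i\pi_iv_i^2\Big\}\le K\exp(3Kp|t|^2).
\]
By Chernoff's bound, for any $t\in\RR^N$ and $x\ge0$,
\[
P\{|\langle t,\zeta-p\one\rangle|>C(\sqrt{xp}\,|t|+x|t|_\infty)\}\le2e^{-x}.
\]
The prefactor $K$ is absorbed in $C$, since only $x\ge\log2$ matters.
Now (T2) and (T1) give the bound $CS$.

\emph{The second term.}
Let $q=\min(1,Kp)$ and $\bar\Phi=E\Phi(\Delta_q)$.
Part (3) of the condition gives $P(I\subset I_\zeta)\le q^{|I|}$ for every $I$.
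Thinning $\Delta_q$ and using Jensen's inequality gives $\bar\Phi\le(q/p)E\Phi(\Delta_p)\le KLS$.
It therefore suffices to show that $E\Phi(I_\zeta)\le C\bar\Phi$.
This is trivial if $q=1$ or $\bar\Phi=0$, so we exclude those cases.

Let $I_0=\{i:\Phi(\{i\})>2\bar\Phi\}$.
By Markov's inequality, $\Delta_q$ misses $I_0$ with probability at least $1/2$.
Hence $P(\Delta_q\cap I_0=\{i\})\ge q/2$ for $i\in I_0$.
These events are disjoint, so
\[
E\Phi(I_\zeta\cap I_0)\le q\sum_{i\in I_0}\Phi(\{i\})\le2\bar\Phi .
\]
Next suppose that $\Phi(I_\zeta\setminus I_0)\ge k(L+2)\bar\Phi$ for an integer $k\ge1$, and take a maximizing $t$.
Its coordinates outside $I_0$ are at most $2\bar\Phi$ in absolute value.
We can therefore extract greedily $k$ disjoint subsets of $I_\zeta$, on each of which $\sum|t_i|$ lies in $[L\bar\Phi,(L+2)\bar\Phi)$.
By (T3), $I_\zeta$ then contains $k$ disjoint members $I_1,\ldots,I_k$ of $\mathcal S$.
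This has probability at most
\[
\sum_{I_1,\ldots,I_k\in\mathcal S}q^{|I_1|+\cdots+|I_k|}\le2^{-k}.
\]
Summing over $k$ gives $E\Phi(I_\zeta\setminus I_0)\le2(L+2)\bar\Phi$.
Since $\Phi$ is subadditive, the proof is complete.
\end{proof}

Taking the seminorm $|\langle a,\cdot\rangle|$ and $p=\rho/2$ gives, for fixed $a\in\RR^N$,
\begin{equation}\label{eq:scalar}
E_\xi\Big|\sum_ia_i(\xi_i/\pi_i-1)\Big|\le C\Big(\rho^{-1}\sum_ia_i^2\Big)^{1/2}.
\end{equation}
The same bound holds for $\hat\xi$.
The half-sample $\chi$ is negatively associated, so Lemma \ref{lem:comp} applies to it for any $p\le1/4$, and \eqref{eq:scalar} holds for it with $\pi_i=\bar\chi$ and $\rho=1/2$.

\subsubsection{The bootstrap maximal inequality}

For a unit $i$ in a usable cell $A$, put $r_i=r_A$ and $M_i=M_A$, and let $\hat P_i=\hat N_A^{-1}\sum_{k\in A}\xi_k\delta_{W_k}/\pi_k$ be the law of its donor's value.
Write $\sum'$ for sums over units in usable cells.
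From the definition of the weights,
\begin{equation}\label{eq:rep}
\hat\GG_N^\pi=\frac{\sqrt n}{N}{\sum_i}'r_i\Big(M_i\frac{\hat\xi_i}{\pi_i}\delta_{W_{\kappa_i}}-\hat P_i\Big).
\end{equation}
The same formula with $M_i=1$ gives $\hat\GG_N^{\pi,(2)}$.

\begin{proof}[Proof of Lemma \ref{lem:max}]
We first dispose of measurability.
For $a\in\mathbb{Q}^N$, let $\|a\|$ be the measurable cover of $\|\sum_ka_k\delta_{W_k}\|_\cH$.
Outside one null set, this map is subadditive, absolutely homogeneous over $\mathbb Q$, and at most $\sum_k|a_k|H(W_k)$, where $H$ is the envelope.
It thus extends by continuity to a seminorm on $\RR^N$.
The extension is jointly measurable in $(a,\uW)$ and dominates $\|\sum_ka_k\delta_{W_k}\|_\cH$ for all real $a$.
We work with this seminorm, fix $\uW$, and set $p=\rho/4$.

\emph{Step 1: reduction to independent donors.}
Fix $\xi$ as well.
Let $e_k$ be the $k$th unit vector and $\bar e_i=E_Be_{\kappa_i}$.
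Both $r_i$ and $\bar e_i$ are constant on cells.
By \eqref{eq:rep}, the coefficient vector of $\hat\GG_N^\pi$ is $(\sqrt n/N)(U_1+U_2+U_3)$, where
\[
U_1={\sum}'r_i\Big(\frac{\chi_i}{\bar\chi}-1\Big)\bar e_i,\qquad
U_2={\sum}'r_iM_i\Big(\frac{\hat\xi_i}{\pi_i}-1\Big)e_{\kappa_i},\qquad
U_3={\sum}'r_iM_i(e_{\kappa_i}-\bar e_i).
\]
Let $\Gamma=E\|\sum'\epsilon_i\beta_ie_{\kappa_i}\|$.
We claim that $E_B\|U_j\|\le C\Gamma/p$ for each $j$.

For $U_2$, apply Lemma \ref{lem:comp} to $\hat\xi$ given $\chi$ and the donors, and remove the factors $r_iM_i\le4$ by contraction.
For $U_1$, replace $\bar e_i$ by $e_{\kappa_i}$ using Jensen's inequality, and argue in the same way with $\chi$ in place of $\hat\xi$.
For $U_3$, symmetrization and contraction give $E_B\|U_3\|\le8E\|\sum'\epsilon_ie_{\kappa_i}\|$, which is at most $8\Gamma/p$ by Jensen's inequality.
This proves the claim.

\emph{Step 2: Poissonization.}
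Replace each summand $\epsilon_i\beta_ie_{\kappa_i}$ in $\Gamma$ by the sum of a $\mathrm{Poisson}(1/2)$ number of independent copies, and call the total $\tilde U$.
Given the first copies, $\tilde U$ has mean $1-e^{-1/2}$ times the original sum.
Hence $\Gamma\le3E\|\tilde U\|$.

The coordinates of $\tilde U$ are independent and symmetric.
For $k$ in a usable cell $A$, the $k$th coordinate is a sum of a Poisson number of signs, and the Poisson mean is
\[
\frac{pN_A\xi_k}{2\pi_k\hat N_A}\le\frac{p\xi_k}{\pi_k}.
\]
The other coordinates vanish.
If $\Pi$ is Poisson with mean $\lambda\le1$, then $P(\Pi\ge j+1)\le\lambda P(\Pi\ge j)\le\lambda P(\Pi_1\ge j)$ for $j\ge0$.
So $|\tilde U_k|$ is stochastically smaller than $\xi_k\eta_k(1+\Pi_k)$.
Coupling and contraction now give $\Gamma\le3E\|\xi\eta Y\|$.

\emph{Step 3: averaging over the design.}
Apply Lemma \ref{lem:comp} to $\xi$, given $Y$, with the seminorm $x\mapsto\|xY\|$.
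Since $Y$ is symmetric and $pE\|Y\|\le E\|\beta Y\|$,
\[
E_\xi\Gamma\le3E\|(\xi\eta-p\one)Y\|+3pE\|Y\|\le CE\|\beta Y\| .
\]
As $\sqrt n/(Np)=4/\sqrt n$, the conditional expectation of $\|\hat\GG_N^\pi\|_\cH$ given $\uW$ is at most $Cn^{-1/2}E\|\beta Y\|$.
The same argument with $M_i=1$ and without $U_1$ bounds $\hat\GG_N^{\pi,(2)}$.
The same bound for $\DD_N$ follows from Lemma \ref{lem:comp} and $E\|\epsilon\beta\|\le E\|\beta Y\|$.
Finally, integrate over $\uW$ with $\beta$ fixed, and use that the $W_k$ are i.i.d.\ and $\sum_k\beta_k\sim\mathrm{Binomial}(N,p)$.
\end{proof}

We record two consequences.
Taking $\cH=\{f\}$ and using $EY_1^2=5$,
\begin{equation}\label{eq:L2}
E|\DD_Nf|+E|\hat\GG_N^\pi f|+E|\hat\GG_N^{\pi,(2)}f|\le C\|f\|_2 .
\end{equation}
Next let $\cF$ be Donsker with $\|P_0\|_\cF<\infty$.
Then $\cF$ is totally bounded in $L_2(P_0)$ and has an integrable envelope \cite[Section 2.3]{VW}.
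Put $\psi_l(\delta)=E^*\|l^{-1/2}\sum_{k\le l}Y_k\delta_{W_k}\|_{\cF_\delta}$, which is finite.
The multiplier inequality \cite[Lemmas 2.3.11 and 2.9.1]{VW}, together with $\|P_0\|_{\cF_\delta}\le\delta$, gives $\lim_{\delta\downarrow0}\limsup_l\psi_l(\delta)=0$.
Since $\tilde n\to\infty$ in probability and $E\sqrt{\tilde n}\le\sqrt n$, Lemma \ref{lem:max} yields
\begin{equation}\label{eq:aec}
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\big(E^*\|\DD_N\|_{\cF_\delta}+E^*\|\hat\GG_N^\pi\|_{\cF_\delta}+E^*\|\hat\GG_N^{\pi,(2)}\|_{\cF_\delta}\big)=0 .
\end{equation}

\subsubsection{Marginal distributions}

For a bounded $f$, let $m=E(f\mid V)$ and $c=\Var(f\mid V)$, with values $m_i$ and $c_i$ at $V_i$.
Put
\[
\tau_N^2=\frac1N\sum_{i=1}^N\Big(\frac{\rho}{\pi_i}-\rho\Big)c_i .
\]

\begin{lemma}\label{lem:resid}
For bounded $f$, $\phi_N(f)=\phi_N(m)e^{-\tau_N^2/2}+o_P(1)$.
\end{lemma}

\begin{proof}
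Let $\xi'$ be a second draw from the design, with phase II error $\DD_N'$.
Put $w_i=\xi_i/\pi_i-1$ and $w_i'=\xi_i'/\pi_i-1$, and let $\lambda\in\{0,1\}$.
Given $(\uV,\xi,\xi')$, the variable $(\DD_N-\lambda\DD_N')(f-m)$ is a sum of independent centered terms of size $O(n^{-1/2})$.
Its variance is $(\rho/N)\sum_i(w_i-\lambda w_i')^2c_i$.

We have $w_i^2=(1/\pi_i-1)+(1/\pi_i-2)w_i$, and both $\rho(1/\pi_i-2)c_i$ and $\rho w_i'c_i$ are bounded.
By \eqref{eq:scalar}, the variance is therefore $(1+\lambda)\tau_N^2+O_P(n^{-1/2})$.
Let $\omega_N=\phi_N(m)e^{-\tau_N^2/2}$, a function of $\uV$.
Then \eqref{eq:lind} gives
\[
E\{\phi_N(f)\mid\uV\}=\omega_N+o_P(1),\qquad
E\{|\phi_N(f)|^2\mid\uV\}=E\{e^{\ii(\DD_N-\DD_N')f}\mid\uV\}=|\omega_N|^2+o_P(1).
\]
Hence $E\{|\phi_N(f)-\omega_N|^2\mid\uV\}=o_P(1)$.
\end{proof}

For units in usable cells let $\hat m_i=\hat P_if$ and $\hat c_i=\hat P_if^2-\hat m_i^2$.
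For the other units set $r_i=M_i=\hat m_i=\hat c_i=0$.

\begin{lemma}\label{lem:cells}
For bounded $f$,
$N^{-1}\sum_i(|r_i-1|+|M_i-1|+|\hat m_i-m_i|+|\hat c_i-c_i|)=o_P(1)$.
\end{lemma}

\begin{proof}
Let $|g|\le1$.
Apply \eqref{eq:scalar} in each cell, and use that the $g(W_i)$ are independent given the cell memberships.
This gives
\begin{equation}\label{eq:cell}
E\sum_A\Big|\sum_{i\in A}\Big\{\frac{\xi_i}{\pi_i}g(W_i)-P_0(g\mid A)\Big\}\Big|
\le CE\sum_A\sqrt{N_A/\rho}\le CN\sqrt{|\cA_N|/n}=o(N).
\end{equation}
With $g=1$ we get $\sum_A|\hat N_A-N_A|=o_P(N)$.
A cell that is not usable has $|\hat N_A-N_A|\ge N_A/2$, so such cells contain $o_P(N)$ units in all.
This proves the claim for $r_i$, and the same calculation for $\chi$ proves it for $M_i$.
For $i$ in a usable cell $A$,
\[
N_A|\hat P_ig-P_0(g\mid A)|\le|\hat N_A-N_A|+|\hat N_A\hat P_ig-N_AP_0(g\mid A)|.
\]
By \eqref{eq:cell} and Condition \ref{cond:cells}, $\sum'|\hat P_ig-E(g\mid V=V_i)|=o_P(N)$.
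Apply this to multiples of $f$ and $f^2$.
\end{proof}

\begin{lemma}\label{lem:cf}
Let $f,g\in L_2(P_0)$, where $g$ is a function of $V$. Then
\[
E_B\exp\{\ii(\hat\GG_N^\pi f+\hat\GG_N^{\pi,(2)}g)\}=e^{-\rho\Var(f)/2}\phi_N(f+g)+o_P(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:L2}, both sides are Lipschitz from $L_2(P_0)^2$ to $L_1$, uniformly in $N$.
So we may assume that $f$ and $g$ are bounded.
By \eqref{eq:rep}, $\hat\GG_N^\pi f=R_1+R_2+R_3$, where
\begin{gather*}
R_1=\frac{\sqrt n}N\sum_ir_i\hat m_i\Big(\frac{\chi_i}{\bar\chi}-1\Big),\qquad
R_2=\frac{\sqrt n}N\sum_ir_iM_i\hat m_i\Big(\frac{\hat\xi_i}{\pi_i}-1\Big),\\
R_3=\frac{\sqrt n}N{\sum_i}'r_iM_i\frac{\hat\xi_i}{\pi_i}\{f(W_{\kappa_i})-\hat m_i\}.
\end{gather*}
All the quantities in Lemma \ref{lem:cells} are bounded.
Hence $r_i\hat m_i-m_i$ and $r_iM_i\hat m_i-m_i$ have average squares $o_P(1)$.
Let $\hat\DD_N$ be $\DD_N$ computed from $\hat\xi$, and let $H_N=N^{-1/2}\sum_i(\chi_i/\bar\chi-1)m_i$.
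Applying \eqref{eq:scalar} to $\chi$, and to $\hat\xi$ given $\chi$, we obtain
\[
R_1=\sqrt\rho\,H_N+o_P(1),\qquad R_2=\hat\DD_Nm+o_P(1).
\]

Given everything except the donors, $R_3$ is a sum of independent centered terms of size $O(n^{-1/2})$.
Its variance is $N^{-1}\sum_i(\hat\xi_i/\pi_i)a_i$, where $a_i=r_i^2M_i^2\hat c_i\rho/\pi_i$ is bounded and does not involve $\hat\xi$.
By \eqref{eq:scalar}, Lemma \ref{lem:cells} and the law of large numbers, this variance equals
\[
\frac1N\sum_i\frac{\rho}{\pi_i}c_i+o_P(1)=\tau_N^2+\rho P_0c+o_P(1).
\]
The same argument applies to $\hat\GG_N^{\pi,(2)}g$, with $M_i=1$ and no first term.
Since $\Var(g\mid V)=0$, it gives $\hat\GG_N^{\pi,(2)}g=\hat\DD_Ng+o_P(1)$.

Now integrate out the donors using \eqref{eq:lind}, and then the independent vectors $\chi$ and $\hat\xi$.
By the central limit theorem for simple random sampling \cite{Hajek}, the law of $H_N$ given $\uV$ tends to $N(0,\Var m)$ almost surely.
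The left side of the lemma therefore equals
\[
e^{-\rho(\Var m+P_0c)/2}\,e^{-\tau_N^2/2}\,\phi_N(m+g)+o_P(1).
\]
Here $\Var m+P_0c=\Var f$.
Lemma \ref{lem:resid}, applied to $f+g$, completes the proof.
\end{proof}

The next lemma allows us to compare laws that need not converge.

\begin{lemma}\label{lem:merge}
Let $\mu_N,\mu_N'$ be random probability measures on $\RR^k$ with $\sup_NE\int|x|\,d(\mu_N+\mu_N')<\infty$.
If their characteristic functions differ by $o_P(1)$ at each point, then their bounded Lipschitz distance is $o_P(1)$.
\end{lemma}

\begin{proof}
Convolve both measures with $N(0,s^2I_k)$.
This changes the distance by at most $2s\sqrt k$.
By Fourier inversion and dominated convergence, the supremum distance between the two smoothed densities tends to zero in mean.
By Markov's inequality, their expected masses outside a large ball are small uniformly in $N$.
So their total variation distance tends to zero in mean.
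Let $s\downarrow0$.
\end{proof}

\subsubsection{Bootstrap Donsker theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To prepare for Theorem \ref{thm:cal}, we prove the four statements for
\[
\hat\ZZ_Nf=\hat\GG_N^\pi f-\hat\GG_N^{\pi,(2)}Qf,\qquad
\ZZ_Nf=\sqrt\rho\,\GG_Nf+\DD_N(f-Qf),\qquad
\ZZ_N'f=\sqrt\rho\,\GG f+\DD_N(f-Qf).
\]
These replace $\hat\GG_N^\pi$, $\GG_N^\pi$ and $\sqrt\rho\,\GG+\DD_N$, and $\phi_N(f-Qf)$ replaces $\phi_N(f)$.
Theorem \ref{thm:main} is the case $Q=0$.

Each $Qf$ is a linear combination of the components of $z$, with coefficients $O(\|f\|_2)$.
By \eqref{eq:L2}, \eqref{eq:aec} and the Donsker property, each of the three processes has marginals bounded in $L_1$ and satisfies $\lim_{\delta\downarrow0}\limsup_NE^*\|\cdot\|_{\cF_\delta}=0$.
Map each $f\in\cF$ to a point within distance less than $\delta$ in a finite subset of $\cF$.
Composing a process with this map changes any $h\in BL_1$ by at most the $\cF_\delta$-norm of the process.
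By Markov's inequality and Lemma \ref{lem:merge}, two of the conditional or unconditional laws in the theorem therefore merge as soon as their characteristic functions merge at each $f\in\lin\cF$.

(1) We have $E_{\xi,\GG}e^{\ii\ZZ_N'f}=e^{-\rho\Var(f)/2}\phi_N(f-Qf)$.
Apply Lemma \ref{lem:cf} with $g=-Qf$.

(2) This follows from (1), because $\sqrt\rho\,(\|\GG_N\|_\cF+E\|\GG\|_\cF)\to0$ in outer probability.

(3) Under stability, conditioning on $\uW$ and the central limit theorem give
\[
Ee^{\ii\ZZ_Nf}=E\{e^{\ii\sqrt\rho\,\GG_Nf}\phi_N(f-Qf)\}=e^{-\rho\Var(f)/2}E\phi_N(f-Qf)+o(1).
\]
By Lemma \ref{lem:cf} and stability, this equals $E_Be^{\ii\hat\ZZ_Nf}+o_P(1)$, which proves consistency.

Conversely, suppose that the bootstrap is consistent.
The sine and cosine of a finite linear combination of coordinates are bounded and Lipschitz.
Hence $E_Be^{\ii\hat\ZZ_Nf}$ differs from a nonrandom sequence by $o_P(1)$.
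By Lemma \ref{lem:cf} the same is true of $\phi_N(f-Qf)$, because $e^{-\rho\Var(f)/2}\ge e^{-\Var(f)/2}>0$.
As $|\phi_N|\le1$, that sequence may be taken to be $E\phi_N(f-Qf)$.

(4) The marginals of $f\mapsto\DD_N(f-Qf)$ are tight, and their characteristic functions converge.
With asymptotic equicontinuity, this gives a tight weak limit $\DD$ \cite[Theorems 1.5.4 and 1.5.7]{VW}.
The display in (3) shows in the same way that $\ZZ_N\rightsquigarrow\sqrt{\rho_\infty}\,\GG+\DD$, with independent summands.
The bootstrap statement now follows from (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cal}]
Let $\mu$ be any of the nonnegative measures $\PP_N^\pi$, $\hat\PP_N^\pi$ and $\hat\PP_N^{\pi,(2)}$, and let $F$ be an integrable envelope of $\cF$.
We have $E_\xi\xi_i\le K\pi_i$, and hence the bootstrap weights have conditional means at most $K$.
So $\mu(1+F)=O_P(1)$.
For each component $u_l$ of $u$, the class $\{fu_l:f\in\cF\}$ is Donsker \cite[Example 2.10.10]{VW}.
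Thus \eqref{eq:L2} and \eqref{eq:aec} give $\sup_{f\in\cF}|(\mu-P_0)(fu)|=o_P(1)$, and \eqref{eq:L2} gives $(\mu-P_0)(zu^T)=o_P(1)$.
Since $G$ is continuously differentiable, for any $\alpha=O_P(n^{-1/2})$ we obtain
\begin{equation}\label{eq:taylor}
\sup_{f\in\cF}\big|\sqrt n(\mu[\alpha]-\mu)f-\dot G(0)P_0(fu^T)\sqrt n\,\alpha\big|=o_P(1).
\end{equation}

Each calibration equation has the form $\mu_1[\alpha]z_N=\mu_0z_N$.
Here $\sqrt n(\mu_1-\mu_0)$ equals $\DD_N$ for $\hat\alpha$, equals $\hat\GG_N^{\pi,(2)}+\DD_N$ for $\hat\alpha^b$, and equals $\hat\GG_N^{\pi,(2)}$ for $\hat\alpha^{bs}$.
By \eqref{eq:L2},
\[
\sqrt n(\mu_1-\mu_0)z_N=\sqrt n(\mu_1-\mu_0)z+o_P(1)=O_P(1).
\]
Let $\Omega=\dot G(0)P_0(zu^T)$.
On a small enough fixed ball around $0$, the derivative of $\alpha\mapsto\mu_1[\alpha]z_N$ is as close to $\Omega$ as we wish, with probability tending to one.
The map $\alpha\mapsto\alpha-\Omega^{-1}(\mu_1[\alpha]-\mu_0)z_N$ is then a contraction of that ball.
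So the ball contains exactly one root $\alpha$, and this root is $O_P(n^{-1/2})$.
Expanding the equation gives $\sqrt n\,\alpha=-\Omega^{-1}\sqrt n(\mu_1-\mu_0)z+o_P(1)$.
By \eqref{eq:taylor}, uniformly over $\cF$,
\[
\sqrt n(\mu[\alpha]-\mu)f=-\sqrt n(\mu_1-\mu_0)Qf+o_P(1).
\]
Consequently $\GG_N^{\pi,c}-\ZZ_N$, $\hat\GG_N^{\pi,b}-\hat\ZZ_N$ and $\hat\GG_N^{\pi,bs}-\hat\ZZ_N$ are all $o_P(1)$ in $\ell^\infty(\cF)$.
Such errors change the bounded Lipschitz distances in the theorem by $o_P(1)$, so the preceding proof applies.
\end{proof}

\subsubsection{Particular designs}

\begin{proof}[Proof of Proposition \ref{prop:SR}]
We use the classical passage from a zero-free region to a central limit theorem, which was applied to strongly Rayleigh laws in \cite{MS}.
Negative correlation, applied to the positive and negative parts of $f$, gives $\sigma_N^2(f)\le2\PP_Nf^2$.
Since $\sigma_N$ is a seminorm and \eqref{eq:L2} holds, it suffices to treat bounded $f$.
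We take $|f|\le1$; other bounds only change constants.

By \cite[Theorem 4.5]{BBL}, the homogenization of the generating polynomial also has no zeros when all its variables have positive imaginary part.
Multiplying all variables by $\ii$ shows that $E_\xi\prod_iy_i^{\xi_i}\ne0$ when all $y_i$ have positive real part.

Put $a_i=\rho f(W_i)/\pi_i$.
Then $|a_i|\le1$, $\sum_i\pi_ia_i^2\le n$, and $\DD_Nf=n^{-1/2}\sum_ia_i(\xi_i-\pi_i)$.
The function
\[
\Lambda(s)=\log E_\xi\exp\Big\{s\sum_ia_i(\xi_i-\pi_i)\Big\},\qquad\Lambda(0)=0,
\]
is therefore analytic on the closed unit disc.
By Lemma \ref{lem:designs}, its real part there is at most $\log3+3n$.
By Carath\'eodory's inequality, all its Taylor coefficients at $0$ are at most $2(\log3+3n)$ in modulus.
Hence $\Lambda(\ii/\sqrt n)=-\sigma_N^2(f)/2+O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
By \eqref{eq:L2} it suffices to consider bounded $f$.
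Designs (1)--(4) are strongly Rayleigh, so Lemma \ref{lem:designs} and Proposition \ref{prop:SR} apply to them.
For a stratified design,
\begin{equation}\label{eq:strat}
\sigma_N^2(f)=\frac\rho N\sum_j\Big(\frac{N_j}{n_j}-1\Big)s_j,\qquad s_j=\frac1{N_j-1}\sum_{i<k\text{ in stratum }j}\{f(W_i)-f(W_k)\}^2,
\end{equation}
where strata with $N_j\le1$ contribute zero.

(1) By the law of large numbers, \eqref{eq:strat} tends to $\sigma\sum_j\nu_j(1/p_j-1)\Var(f\mid\text{stratum }j)$.

(2) Scale $f$ so that $|f|\le1$; then $s_j\le2N_j$.
Adding a unit to a nonempty stratum changes $s_j$ by at most $4$ and $n_j$ by at most $1$.
It therefore changes $N_j/n_j$ by at most $N_j/n_j^2$.
Since $N_j/n_j\le1/\rho$, the right side of \eqref{eq:strat} changes by at most $(\rho/N)(4/\rho+2/\rho^2)\le6/n$.
Replacing one $W_i$ thus changes it by at most $12/n$.
The Efron--Stein inequality gives $\Var\sigma_N^2(f)\le72/(N\rho^2)\to0$.

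(3) Here $\sigma_N^2(f)=\PP_N\{(\rho/\pi_N-\rho)f^2\}$ is an average of uniformly bounded i.i.d.\ terms.

(4) For a bounded Lipschitz function $m$ of $V$, $\sigma_N^2(m)$ is the average of the within-block variances, and so tends to zero in probability.
Such functions are dense in $L_2$ of the law of $V$.
Hence \eqref{eq:L2} gives $\phi_N(m)\to1$ for every square-integrable function $m$ of $V$.
Now apply Lemma \ref{lem:resid}, with $\tau_N^2=(1-\rho)\PP_Nc$.

(5) Under Bernoulli sampling, Lindeberg's theorem shows that the law of $(\DD_Nf,\DD_Ng)$ given $\uW$ tends almost surely to that of $(Z_f,Z_g)$.
The boundary of the acceptance region has limiting probability zero, and the acceptance probability tends to $P(|Z_g|\le a)>0$.
This gives the limit of $\phi_N(f)$, and case (3) of Lemma \ref{lem:designs} gives Condition \ref{cond:design}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
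(1) Given $\uV$ the indicators are independent, so Condition \ref{cond:design} holds with $\rho=1/2$.
Under Bernoulli sampling, the design characteristic function of $\sqrt N(\PP_N^\pi-\PP_N)f$ at $1$ is $\prod_i\cos(V_i/\sqrt N)$.
This tends in probability to $\lambda(\theta)=e^{-(1+\theta^2)/2}$, uniformly for $\theta\in[0,2]$.
Let $Z$ be standard normal and $b(x)=E\{e^{\ii Z}(-1)^{\lfloor Z+x\rfloor}\}$.
Then, uniformly in $\theta$,
\[
\varphi_N(\theta)=\tfrac12\{1+\lambda(\theta)\}e^{-1/2}+\tfrac12\{1-\lambda(\theta)\}b(\sqrt N\theta)+o(1).
\]
The function $b$ is continuous and satisfies $b(x+1)=-b(x)$.
It is not identically zero, because its first Fourier coefficient is a nonzero multiple of $Ee^{\ii(1+\pi)Z}$.
With $\theta'=\theta+N^{-1/2}$, it follows that
\[
\liminf_{N\to\infty}\int_0^1|\varphi_N(\theta)-\varphi_N(\theta')|\,d\theta>0 .
\]

Suppose that $\hat\varphi_N$ were consistent for every $\theta\in[0,2]$.
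We may assume $|\hat\varphi_N|\le1$.
Its risk $R_N(\theta)=E_\theta|\hat\varphi_N-\varphi_N(\theta)|$ then satisfies $\int_0^2R_N\to0$ by dominated convergence.
The design does not depend on $\theta$, so the laws of $(\uW,\xi)$ under $\theta$ and $\theta'$ have total variation distance $P(|Z|\le1/2)<1/2$.
Hence $R_N(\theta)+R_N(\theta')\ge|\varphi_N(\theta)-\varphi_N(\theta')|/2$.
Integrating over $[0,1]$ gives a contradiction.

(2) Let $X=V=(V^{(1)},V^{(2)},\ldots)$ be a sequence of independent signs, and let $\cF=\{f_l:l\ge1\}$ with $f_l=V^{(l)}/\log(l+2)$.
By Hoeffding's inequality,
\[
P\Big(\sup_{l\ge l_0}|\GG_Nf_l|>x\Big)\le2\sum_{l\ge l_0}\exp\{-x^2\log^2(l+2)/2\}.
\]
For each $x>0$ this tends to zero as $l_0\to\infty$, uniformly in $N$.
So $\cF$ is Donsker.

Let $l_N=\lceil\exp(N^{1/3})\rceil$.
Draw $\hat l$ uniformly from $\{1,\ldots,l_N\}$ and an independent sign $\epsilon$, and set $\xi_i=(1+\epsilon V_i^{(\hat l)})/2$.
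Then $E_\xi\xi_i=1/2$, while $|\DD_Nf_{\hat l}|=\sqrt{N/2}/\log(\hat l+2)$ is at least a constant times $N^{1/6}$.
Hence $\|\GG_N^\pi\|_\cF\to\infty$ in probability.

For each $I$, $E_\xi\prod_{i\in I}\xi_i$ is an average of $l_N$ independent variables in $[0,1]$ with mean $2^{-|I|}$.
By Hoeffding's inequality, the probability that one of these averages deviates from its mean by more than $l_N^{-1/3}$ is at most $2^{N+1}\exp(-2l_N^{1/3})$, which tends to zero.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} Bednorz, W. and Lata{\l}a, R. (2014). On the boundedness of Bernoulli processes. \emph{Ann. of Math.} \textbf{180} 1167--1203.

\bibitem{BM} Bednorz, W. and Martynek, R. (2022). The suprema of infinitely divisible processes. \emph{Ann. Probab.} \textbf{50} 397--417.

\bibitem{BCC} Bertail, P., Chautru, E. and Cl\'emen\c{c}on, S. (2017). Empirical processes in survey sampling with (conditional) Poisson designs. \emph{Scand. J. Stat.} \textbf{44} 97--111.

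\bibitem{BF} Bickel, P. J. and Freedman, D. A. (1984). Asymptotic normality and the bootstrap in stratified sampling. \emph{Ann. Statist.} \textbf{12} 470--482.

\bibitem{BLR} Boistard, H., Lopuha\"a, H. P. and Ruiz-Gazen, A. (2017). Functional central limit theorems for single-stage sampling designs. \emph{Ann. Statist.} \textbf{45} 1728--1758.

\bibitem{BBL} Borcea, J., Br\"and\'en, P. and Liggett, T. M. (2009). Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} \textbf{22} 521--567.

\bibitem{BJ} Br\"and\'en, P. and Jonasson, J. (2012). Negative dependence in sampling. \emph{Scand. J. Stat.} \textbf{39} 830--838.

\bibitem{BW} Breslow, N. E. and Wellner, J. A. (2007). Weighted likelihood for semiparametric models and two-phase stratified samples, with application to Cox regression. \emph{Scand. J. Stat.} \textbf{34} 86--102.

\bibitem{CMMA} Conti, P. L., Marella, D., Mecatti, F. and Andreis, F. (2020). A unified principled framework for resampling based on pseudo-populations: asymptotic theory. \emph{Bernoulli} \textbf{26} 1044--1069.

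\bibitem{Cyt} Cytrynbaum, M. (2021). Optimal stratification of survey experiments. arXiv:2111.08157.

\bibitem{DS} Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{J. Amer. Statist. Assoc.} \textbf{87} 376--382.

\bibitem{Dirksen} Dirksen, S. (2015). Tail bounds via generic chaining. \emph{Electron. J. Probab.} \textbf{20} 1--29.

\bibitem{Fuller} Fuller, W. A. (2009). Some design properties of a rejective sampling procedure. \emph{Biometrika} \textbf{96} 933--944.

\bibitem{Gross} Gross, S. (1980). Median estimation in sample surveys. \emph{Proc. Section on Survey Research Methods, Amer. Statist. Assoc.} 181--184.

\bibitem{Hajek} H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{5} 361--374.

\bibitem{HW} Han, Q. and Wellner, J. A. (2021). Complex sampling designs: uniform limit theorems and applications. \emph{Ann. Statist.} \textbf{49} 459--485.

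\bibitem{HSSZ} Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing covariates in randomized experiments with the Gram--Schmidt walk design. \emph{J. Amer. Statist. Assoc.} \textbf{119} 2934--2946.

\bibitem{JLPZ} Jiang, L., Liu, X., Phillips, P. C. B. and Zhang, Y. (2024). Bootstrap inference for quantile treatment effects in randomized experiments with matched pairs. \emph{Rev. Econ. Stat.} \textbf{106} 542--556.

\bibitem{MS} Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

\bibitem{Neyman} Neyman, J. (1938). Contribution to the theory of sampling human populations. \emph{J. Amer. Statist. Assoc.} \textbf{33} 101--116.

\bibitem{PP} Park, J. and Pham, H. T. (2024). On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. \emph{Ann. of Math.} \textbf{199} 1293--1321. arXiv:2204.10309.

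\bibitem{Popov} Popov, I. (2026). Comment on ``Complex sampling designs: uniform limit theorems and applications''. arXiv:2612.07735.

\bibitem{S} Saegusa, T. (2014). Bootstrapping two-phase sampling. arXiv:1406.5580.

\bibitem{SW} Saegusa, T. and Wellner, J. A. (2013). Weighted likelihood estimation under two-phase sampling. \emph{Ann. Statist.} \textbf{41} 269--295.

\bibitem{SYZ} Shao, J., Yu, X. and Zhong, B. (2010). A theory for testing hypotheses under covariate-adaptive randomization. \emph{Biometrika} \textbf{97} 347--360.

\bibitem{Tal} Talagrand, M. (2021). \emph{Upper and Lower Bounds for Stochastic Processes: Decomposition Theorems}, 2nd ed. Springer.

\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem{WPK} Wang, Z., Peng, L. and Kim, J. K. (2022). Bootstrap inference for the finite population mean under complex sampling designs. \emph{J. R. Stat. Soc. Ser. B} \textbf{84} 1150--1174.

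\bibitem{YD} Yang, S. and Ding, P. (2025). Two-phase rejective sampling and its asymptotic properties. \emph{J. R. Stat. Soc. Ser. B} \textbf{87}.

\end{thebibliography}

\end{document}
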